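\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\CK}{\mathsf{C}}
\DeclareMathOperator{\Int}{\mathit{Int}}
\DeclareMathOperator{\Ult}{\mathit{Ult}}
\newcommand{\SC}{\mathsf{S4}^{C}_I}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}


\title{On representation and strong completeness for the logic of common knowledge $\SC$:\\ a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shamkanov's Stone-type representation theorem for standard $\SC$-algebras. The ordinal ranks and the transfinite induction of the original argument are replaced by the compactness of clopen sets in a Stone space. We also derive the description of completable $\SC$-algebras and the strong algebraic and topological completeness theorems, local and global, with no appeal to Kripke completeness.\\\\
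\textit{Keywords:} common knowledge, topological semantics, strong completeness, Stone spaces, completions
\end{abstract}

\section{Introduction}

The logic $\SC$ \cite{Fag95, MH95} describes the knowledge of a finite non-empty group $I$ of agents. Each agent $i$ has an $\mathsf{S4}$-modality $\Box_i$, the conjunction $\E\varphi=\bigwedge_{i\in I}\Box_i\varphi$ says that everybody knows $\varphi$, and a further modality $\CK$ expresses common knowledge. In the topological reading, for which see van Benthem and Sarenac \cite{BS04}, $\Box_i$ is the interior operator of a topology $\tau_i$, and $\CK$ is the interior operator of $\bigcap_{i\in I}\tau_i$.

Shamkanov \cite{Sham} calls an $\SC$-algebra \emph{standard} if it satisfies the infinitary condition
\begin{equation}\label{st}
\bigl(\forall j\in\mathbb{N}\;\; a_j\leqslant \E d\wedge \E a_{j+1}\bigr)\;\Longrightarrow\; a_0\leqslant \CK d .
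\end{equation}
His main theorem says that the Stone map embeds every standard algebra into the powerset algebra of a space with topologies $(\tau_i)_{i\in I}$. From it he deduces that the standard algebras are exactly the subalgebras of complete ones. He also deduces strong topological completeness: of $\SC$ for local consequence, and of $\SC$ with an $\omega$-rule for global consequence.

The difficulty is to show that the Stone map preserves $\CK$. The proof in \cite{Sham}, the only one known to us, attaches a directed graph to each element $d$ and studies ordinal heights in this graph and in its square. The heights yield a transfinite chain of ideals, and the ideals yield a rank function on ultrafilters. An estimate for the ranks is obtained by separating an element from one of these ideals, and a transfinite induction finishes the argument.

In this article we show that all these steps can be omitted. Suppose that a set $U$ of ultrafilters is open for every agent. By compactness, each agent has a basic open set lying between a given clopen subset of $U$ and $U$ itself. The union of these finitely many sets is again a clopen subset of $U$, so the step can be repeated. The resulting sequence is just what the premise of \eqref{st} asks for. This is the proof of Theorem \ref{rep}, and it is our contribution.

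To keep the article self-contained, we prove the consequences of the representation theorem as well, relying only on the Boolean ultrafilter theorem and Stone's representation of Boolean algebras. Two auxiliary steps of \cite{Sham} are also simplified. Lemma \ref{open} makes it immediate that multitopological spaces give $\SC$-algebras. It is an algebraic form of the familiar description of common knowledge by events that everybody knows whenever they occur; compare Lismont and Mongin \cite{LM95}. The admissibility of the $\omega$-rule, derived in \cite{Sham} from Kripke completeness, is obtained here directly by McKinsey's method of finite subalgebras \cite{McK41}.

Finally, we stress that the theorems and corollaries below are Shamkanov's. We follow \cite{Sham} in the definitions, in Proposition \ref{complete}, in the Lindenbaum--Tarski argument and in the deductions from the representation theorem. The topologies are those used there. They go back to McKinsey and Tarski \cite{MT44}; see also \cite{BMM08}. Interpolating a clopen set between a compact set and an open one is a classical device of Stone duality, familiar from the theory of canonical extensions \cite{JT51}.

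\section{The calculus and its infinitary extension}

This section fixes the syntax and the three derivability relations of \cite{Sham}.

Let $I$ be a finite non-empty set. Formulas are generated from variables $p_0,p_1,\dotsc$ and $\bot$ by $\to$, $\Box_i$ ($i\in I$) and $\CK$. The remaining Boolean connectives are defined as usual, and $\E\varphi$ stands for $\bigwedge_{i\in I}\Box_i\varphi$. The axioms of $\SC$ are:
\begin{itemize}
\item[(i)] all instances of classical tautologies;
\item[(ii)] $\Box_i(\varphi\to\psi)\to(\Box_i\varphi\to\Box_i\psi)$ and $\CK(\varphi\to\psi)\to(\CK\varphi\to\CK\psi)$;
\item[(iii)] $\Box_i\varphi\to\varphi$ and $\Box_i\varphi\to\Box_i\Box_i\varphi$;
\item[(iv)] $\CK\varphi\to\E\varphi\wedge\E\CK\varphi$;
\item[(v)] $\E\varphi\wedge\CK(\varphi\to\E\varphi)\to\CK\varphi$.
\end{itemize}
Consider the rules
\[
\mathsf{mp}\;\frac{\varphi\qquad\varphi\to\psi}{\psi},\qquad
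\mathsf{nec}\;\frac{\varphi}{\CK\varphi},\qquad
\omega\;\frac{\varphi_j\to\E\psi\wedge\E\varphi_{j+1}\quad(\text{all } j\in\mathbb{N})}{\varphi_0\to\CK\psi}.
\]
We write $\SC\vdash\varphi$ if $\varphi$ follows from the axioms by ($\mathsf{mp}$) and ($\mathsf{nec}$) alone. For sets of formulas $\Sigma$ and $\Gamma$:
\begin{itemize}
\item $\Gamma\vdash_l\varphi$ means that $\SC\vdash\bigwedge\Gamma_0\to\varphi$ for some finite $\Gamma_0\subseteq\Gamma$;
\item $\Sigma\vdash_g\varphi$ means that $\varphi$ has a well-founded derivation tree, built by the three rules, whose leaves are axioms or members of $\Sigma$;
\item $\Sigma;\Gamma\vdash\varphi$ means that $\Sigma\vdash_g\bigwedge\Gamma_0\to\varphi$ for some finite $\Gamma_0\subseteq\Gamma$.
\end{itemize}
In particular, $\Sigma;\emptyset\vdash\varphi$ is equivalent to $\Sigma\vdash_g\varphi$.

\section{Standard algebras and topological models}

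Here we define the semantic consequence relations and settle the algebraic half of the completeness theorem.

An \emph{interior operator} on a Boolean algebra $A$ is a map $\Box\colon A\to A$ that preserves $1$ and $\wedge$ and satisfies $\Box\Box a=\Box a\leqslant a$. Such a map is monotone. Hence its fixed points form a sublattice containing $0$ and $1$, and $\Box a$ is the greatest fixed point below $a$. Conversely, let $O\subseteq A$ contain $1$ and be closed under $\wedge$. If for each $a$ there is a greatest element $\Box a$ of $O$ below $a$, then $\Box$ is an interior operator whose set of fixed points is $O$.

An \emph{$\SC$-algebra} $\mathcal{A}$ is a Boolean algebra $A$ with interior operators $\Box_i$ ($i\in I$) and $\CK$ such that, for all $a\in A$,
\begin{equation}\label{ax}
\CK a\leqslant\E a\wedge\E\CK a,\qquad \E a\wedge\CK(a\to\E a)\leqslant\CK a .
\end{equation}
Here $\E a=\bigwedge_{i\in I}\Box_i a$, so $\E$ preserves $\wedge$ and $\E a\leqslant a$. Call an element $a$ \emph{$i$-open} if $\Box_i a=a$, and \emph{open} if it is $i$-open for every $i\in I$. Thus $a$ is open exactly when $a\leqslant\E a$.

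\begin{lemma}\label{open}
A Boolean algebra with interior operators $\Box_i$ $(i\in I)$ and a unary operation $\CK$ is an $\SC$-algebra if and only if, for every $d$, the element $\CK d$ is the greatest open element below $d$.
\end{lemma}

\begin{proof}
(only if) By the first inequality in \eqref{ax}, $\CK d$ is open and lies below $d$. If $a\leqslant d$ is open, then $\CK(a\to\E a)=\CK 1=1$, and the second inequality gives $a\leqslant\E a\leqslant\CK a\leqslant\CK d$.

(if) The set of open elements contains $1$ and is closed under $\wedge$, so $\CK$ is an interior operator. Clearly $\CK a\leqslant\E\CK a\leqslant\E a$. For $c=\CK(a\to\E a)$, we have $a\wedge c\leqslant\E a\wedge\E c=\E(a\wedge c)$. So $a\wedge c$ is an open element below $a$, whence $\E a\wedge c\leqslant a\wedge c\leqslant\CK a$.
\end{proof}

An $\SC$-algebra is \emph{standard} if \eqref{st} holds for all its elements $d,a_0,a_1,\dotsc$, and \emph{complete} if all its subsets have joins.

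\begin{proposition}\label{complete}
Complete $\SC$-algebras and their subalgebras are standard.
\end{proposition}

\begin{proof}
Given the premise of \eqref{st} in a complete algebra, let $b=\bigvee_j a_j$. Each $a_j$ lies below $d\wedge\E b$, hence so does $b$. By Lemma \ref{open}, $a_0\leqslant b\leqslant\CK d$. Condition \eqref{st} is plainly inherited by subalgebras.
\end{proof}

A \emph{valuation} in $\mathcal{A}$ is a map $v$ from formulas to $A$ that sends $\bot$ to $0$ and commutes with $\to$, $\Box_i$ and $\CK$. We write $\Sigma;\Gamma\Vdash\varphi$ if, for every valuation $v$ in a standard algebra with $v(\Sigma)\subseteq\{1\}$, the element $v(\varphi)$ lies in the filter generated by $v(\Gamma)$.

Let us recall the Lindenbaum--Tarski construction. Suppose a set $T$ of formulas contains the axioms and is closed under ($\mathsf{mp}$) and ($\mathsf{nec}$). By (iv), it is also closed under necessitation for each $\Box_i$. By (i) and (ii), the relation $(\varphi\leftrightarrow\psi)\in T$ is then a congruence, and the quotient $\mathcal{L}_T$ is a Boolean algebra in which $\Box_i$ and $\CK$ preserve $1$ and $\wedge$. Its order is given by
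\begin{equation}\label{order}
[\varphi]\leqslant[\psi]\iff(\varphi\to\psi)\in T .
\end{equation}
Axioms (iii) make each $\Box_i$ an interior operator, while (iv) and (v) give \eqref{ax}. The first inequality in \eqref{ax} yields $\CK a\leqslant a$ and $(\CK a\to\E\CK a)=1$. The second, applied to $\CK a$, then yields $\CK a\leqslant\E\CK a\leqslant\CK\CK a$. So $\mathcal{L}_T$ is an $\SC$-algebra.

\begin{theorem}[Algebraic completeness]\label{alg}
For all $\Sigma$, $\Gamma$ and $\varphi$,
\[\Sigma;\Gamma\vdash\varphi\iff\Sigma;\Gamma\Vdash\varphi .\]
\end{theorem}

\begin{proof}
Let $v$ be a valuation in a standard algebra with $v(\Sigma)\subseteq\{1\}$. The axioms take the value $1$, and the rules preserve this value; for ($\omega$), this is \eqref{st}. By induction on derivations, $\Sigma\vdash_g\bigwedge\Gamma_0\to\varphi$ implies $\bigwedge v(\Gamma_0)\leqslant v(\varphi)$. This proves the implication from left to right.

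Now suppose $\Sigma;\Gamma\Vdash\varphi$, and let $T=\{\psi\mid\Sigma\vdash_g\psi\}$. Since $T$ is closed under ($\omega$), the algebra $\mathcal{L}_T$ is standard by \eqref{order}. The valuation $\psi\mapsto[\psi]$ sends all members of $\Sigma$ to $1$, so $[\bigwedge\Gamma_0]\leqslant[\varphi]$ for some finite $\Gamma_0\subseteq\Gamma$. By \eqref{order}, this means $\Sigma;\Gamma\vdash\varphi$.
\end{proof}

The next proposition is needed only for the finitary relation $\vdash_l$.

\begin{proposition}\label{adm}
If $\emptyset\vdash_g\varphi$, then $\SC\vdash\varphi$. Hence $\emptyset;\Gamma\vdash\varphi$ is equivalent to $\Gamma\vdash_l\varphi$.
\end{proposition}

\begin{proof}
Let $T$ be the set of theorems of $\SC$, and let $B$ be the finite Boolean subalgebra of $\mathcal{L}_T$ generated by the classes of the subformulas of $\varphi$. The $i$-open elements of $\mathcal{L}_T$ lying in $B$ form a finite sublattice $O_i$ containing $0$ and $1$. So, for $b\in B$, we may define $\Box_i'b$ and $\CK'b$ as the greatest elements below $b$ of $O_i$ and of $\bigcap_{i\in I}O_i$, respectively. By Lemma \ref{open}, these operations make $B$ an $\SC$-algebra. Being finite, it is standard by Proposition \ref{complete}.

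If $b$ and $\Box_i b$ both lie in $B$, then $\Box_i'b=\Box_i b$. Likewise, by Lemma \ref{open}, $\CK'b=\CK b$ if $b$ and $\CK b$ both lie in $B$. Take a valuation $v$ in $B$ with $v(p)=[p]$ for the variables $p$ of $\varphi$. By induction, $v(\psi)=[\psi]$ for every subformula $\psi$ of $\varphi$. If $\emptyset\vdash_g\varphi$, then $[\varphi]=v(\varphi)=1$ by Theorem \ref{alg}, that is, $\varphi\in T$.
\end{proof}

We turn to topological semantics. Let $(\tau_i)_{i\in I}$ be topologies on a set $X$, and let $\tau=\bigcap_{i\in I}\tau_i$. Equip $\mathcal{P}(X)$ with the interior operators $\Box_i=\Int_{\tau_i}$ and $\CK=\Int_\tau$. Its open elements are the members of $\tau$, so Lemma \ref{open} shows that it is an $\SC$-algebra. This \emph{powerset algebra} is complete, and therefore standard.

A \emph{topological model} is such a space together with a valuation $v$ in its powerset algebra. A formula $\varphi$ is \emph{true at} $x\in X$ if $x\in v(\varphi)$. We write $\Sigma;\Gamma\vDash\varphi$ if, in each topological model where all members of $\Sigma$ are true everywhere, $\varphi$ is true at each point at which all members of $\Gamma$ are true.

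The local and global consequence relations are special cases: $\Gamma\vDash_l\varphi$ means $\emptyset;\Gamma\vDash\varphi$, and $\Sigma\vDash_g\varphi$ means $\Sigma;\emptyset\vDash\varphi$. The relations $\Vdash_l$ and $\Vdash_g$ are obtained from $\Vdash$ in the same way.

\section{Representation and topological completeness}

We now prove the representation theorem and draw its consequences.

Let $\Ult\mathcal{A}$ be the set of ultrafilters of the Boolean algebra underlying $\mathcal{A}$, and let $\widehat{a}=\{u\in\Ult\mathcal{A}\mid a\in u\}$. By the ultrafilter theorem, a filter omitting an element $a$ extends to an ultrafilter omitting $a$. By Stone's theorem \cite{St36}, the map $a\mapsto\widehat{a}$ is a Boolean embedding into $\mathcal{P}(\Ult\mathcal{A})$. Moreover, each $\widehat{a}$ is \emph{compact}: any cover of $\widehat{a}$ by sets of the form $\widehat{b}$ has a finite subcover. Indeed, otherwise $a$ and the complements of these elements $b$ generate a proper filter, and an ultrafilter extending it is an uncovered point of $\widehat{a}$.

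For $i\in I$, the family
\[\mathcal{B}_i=\{\widehat{b}\mid b\text{ is $i$-open}\}\]
contains $\emptyset$ and $\Ult\mathcal{A}$ and is closed under finite intersections and finite unions. Let $\tau_i$ be the topology with base $\mathcal{B}_i$, and let $\tau=\bigcap_{i\in I}\tau_i$.

\begin{theorem}[Representation]\label{rep}
If $\mathcal{A}$ is a standard $\SC$-algebra, then, for all $d\in A$ and $i\in I$,
\[\widehat{\Box_i d}=\Int_{\tau_i}(\widehat{d}\,),\qquad\widehat{\CK d}=\Int_\tau(\widehat{d}\,).\]
Thus $a\mapsto\widehat{a}$ embeds $\mathcal{A}$ into the powerset algebra of $(\Ult\mathcal{A},(\tau_i)_{i\in I})$.
\end{theorem}

\begin{proof}
The first equality holds because $\widehat{\Box_i d}$ is the largest member of $\mathcal{B}_i$ contained in $\widehat{d}$. Put $U=\Int_\tau(\widehat{d}\,)$. The set $\widehat{\CK d}$ belongs to every $\mathcal{B}_i$ and is contained in $\widehat{d}$, so $\widehat{\CK d}\subseteq U$.

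For the reverse inclusion, we claim:
\begin{equation}\label{step}
\text{if $\widehat{a}\subseteq U$, then $a\leqslant\E b$ for some $b$ with $\widehat{b}\subseteq U$.}
\end{equation}
For each $i\in I$, the set $U$ is a union of members of $\mathcal{B}_i$. By compactness, finitely many of them cover $\widehat{a}$, and their union is again in $\mathcal{B}_i$. So $\widehat{a}\subseteq\widehat{b_i}\subseteq U$ for some $i$-open element $b_i$. Let $b$ be the finite join $\bigvee_{i\in I}b_i$. Then $\widehat{b}\subseteq U$, and $a\leqslant b_i=\Box_i b_i\leqslant\Box_i b$ for every $i$. This proves \eqref{step}.

Now let $u\in U$. As $U$ is a union of basic sets, there is $a_0$ with $u\in\widehat{a_0}\subseteq U$. Applying \eqref{step} repeatedly, choose $a_1,a_2,\dotsc$ with $a_j\leqslant\E a_{j+1}$ and $\widehat{a_{j+1}}\subseteq U$. Since $U\subseteq\widehat{d}$, we have $a_{j+1}\leqslant d$, and so $a_j\leqslant\E d\wedge\E a_{j+1}$ for all $j$. The algebra is standard, hence $a_0\leqslant\CK d$ and $u\in\widehat{\CK d}$.
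\end{proof}

\begin{remark}
Standardness is used only in the last sentence of the proof. In an arbitrary $\SC$-algebra, $\Int_\tau(\widehat{d}\,)$ is the union of the sets $\widehat{a_0}$ over all sequences satisfying the premise of \eqref{st}. One inclusion has just been shown. For the other, such a sequence satisfies $\widehat{a_j}\subseteq\widehat{\Box_i a_{j+1}}\subseteq\widehat{a_{j+1}}\subseteq\widehat{d}$ for all $i$ and $j$, so $\bigcup_j\widehat{a_j}$ is a $\tau$-open subset of $\widehat{d}$. Thus \eqref{st} is an exact translation of the inclusion $\Int_\tau(\widehat{d}\,)\subseteq\widehat{\CK d}$.
\end{remark}

\begin{corollary}
The $\SC$-algebras that embed into complete $\SC$-algebras are exactly the standard ones.
\end{corollary}

\begin{proof}
Combine Proposition \ref{complete} with Theorem \ref{rep}.
\end{proof}

\begin{theorem}[Algebraic and topological completeness]\label{main}
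For all $\Sigma$, $\Gamma$ and $\varphi$,
\[\Sigma;\Gamma\vdash\varphi\iff\Sigma;\Gamma\Vdash\varphi\iff\Sigma;\Gamma\vDash\varphi .\]
\end{theorem}

\begin{proof}
The first equivalence is Theorem \ref{alg}.

Suppose $\Sigma;\Gamma\Vdash\varphi$. Consider a topological model with valuation $v$ in which $\Sigma$ is true everywhere and $\Gamma$ is true at a point $x$. The powerset algebra is standard, and the sets containing $x$ form a filter that includes $v(\Gamma)$. Hence $v(\varphi)$ belongs to this filter, that is, $\varphi$ is true at $x$.

Suppose instead that $\Sigma;\Gamma\Vdash\varphi$ fails. Then there is a valuation $v$ in a standard algebra $\mathcal{A}$ such that $v(\Sigma)\subseteq\{1\}$ and the filter generated by $v(\Gamma)$ omits $v(\varphi)$. Extend this filter to an ultrafilter $u$ omitting $v(\varphi)$. By Theorem \ref{rep}, the map $\psi\mapsto\widehat{v(\psi)}$ defines a topological model on $\Ult\mathcal{A}$. In this model $\Sigma$ is true everywhere, $\Gamma$ is true at $u$, and $\varphi$ is false at $u$. So $\Sigma;\Gamma\vDash\varphi$ fails too.
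\end{proof}

\begin{corollary}
For all $\Sigma$, $\Gamma$ and $\varphi$,
\begin{gather*}
\Gamma\vdash_l\varphi\iff\Gamma\Vdash_l\varphi\iff\Gamma\vDash_l\varphi,\\
\Sigma\vdash_g\varphi\iff\Sigma\Vdash_g\varphi\iff\Sigma\vDash_g\varphi .
\end{gather*}
\end{corollary}

\begin{proof}
For the first line, take $\Sigma=\emptyset$ in Theorem \ref{main} and use Proposition \ref{adm}. For the second, take $\Gamma=\emptyset$.
\end{proof}

\end{document}
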